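\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Uniqueness Sets for Pick Problems on Polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agler, McCarthy and Stankus proved that the solutions of a minimal extremal
Pick problem on the bidisk agree exactly on the zero set of a toral
polynomial. We study this uniqueness set on $\D^n$. For every $n$ it has no
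isolated points and, unless it is all of $\D^n$, every algebraic hypersurface
in it is toral. For every $n\ge 3$ it can be a proper subset of $\D^n$ on which
no nonzero polynomial vanishes, so the bidisk theorem holds as stated only for
$n\le 2$. For $n\ge 37$ it can fail to be toral even as an analytic set.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We write $\D$ for the open unit disk and $\T$ for its boundary. The bounded
holomorphic functions on $\D^n$ form the algebra $H^\infty(\D^n)$, and those
that extend continuously to the closure form $A(\D^n)$. A {\em Schur function}
is an element of the closed unit ball of $H^\infty(\D^n)$.

A {\em Pick problem} on $\D^n$ consists of distinct nodes
$\lambda_1,\dots,\lambda_N\in\D^n$ and values $w_1,\dots,w_N\in\C$. A
{\em solution} is a Schur function $\phi$ with $\phi(\lambda_i)=w_i$ for all
$i$. The problem is {\em extremal} if it has a solution but none of norm less
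than one, and {\em minimal} if in addition no proper subproblem is extremal. The
points at which all solutions take the same value form an analytic subset $\U$
of $\D^n$, the {\em uniqueness set}.

On the disk an extremal problem has only one solution. On the bidisk, J.~Agler
and J.~McCarthy \cite{am05} showed that $\U$ is algebraic, and that for a
minimal extremal problem it contains a distinguished variety through the nodes.
With M.~Stankus \cite{ams06} they then proved that $\U$ is the zero set in
$\D^2$ of a toral polynomial. Here an algebraic set is {\em toral} if a
holomorphic function on it is determined by its values on $\T^n$, and a
polynomial is toral if its zero set is. Their proof needs the distinguished
variety and a large supply of rational inner solutions \cite{am99,bt98}. Both
come from operator theory that is special to two variables.

In more variables, the descriptions of $\U$ known to us concern particular
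classes of problems. D.~Scheinker \cite{sch11} constructed problems whose
uniqueness set is a given algebraic curve that leaves $\D^n$ through $\T^n$.
Three point problems were analyzed by \L.~Kosi\'nski \cite{kos15},
K.~Maciaszek \cite{mac22}, and Kosi\'nski and McCarthy \cite{km26}. If such a
problem is minimal extremal and strictly three-dimensional, then $\U$ is the
product of an explicit algebraic surface and a polydisk. See also E.~Amar and
P.~Thomas \cite{at00}, who find points of uniqueness by means of representing
measures.

Our first result has no restriction on the dimension or on the number of nodes.
We prove in Theorem~\ref{thm:all} that the uniqueness set of a minimal extremal
problem on $\D^n$ has no isolated points, and that if $\U\neq\D^n$ then every
algebraic hypersurface contained in $\U$ is toral. Since $\U$ is algebraic when
$n=2$, this contains the theorem of \cite{ams06}.

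One would like to conclude that $\U$ is always a toral algebraic set. We show in
Theorem~\ref{thm:trans} that this is false for every $n\ge3$. On the tridisk
there is a minimal extremal problem whose uniqueness set consists of an
algebraic curve, a plane, and the transcendental surface
\[
16\,g(z)\,x^2y^2+\bigl(4xy-g(z)(x+y)^2\bigr)^2=0 ,
\]
where $g$ is a conformal map of $\D$ onto the interior of the convex hull of a
cardioid.

The closure of this surface still meets $\T^3$ in a set of real dimension two.
One might therefore hope that $\U$ is always toral in an analytic sense, meaning
that $\overline\U\cap\T^n$ is a determining set for $\U$. In
Theorem~\ref{thm:nontoral} we show that for $n\ge37$ it need not even determine
the polynomials on $\U$. The number $37$ is only what our construction gives,
and we do not know whether this can happen for $3\le n\le 36$. Nor do we know
whether a uniqueness set that happens to be algebraic must be toral;
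Theorem~\ref{thm:all} deals only with its components of dimension $0$ and $n-1$.

Section~\ref{sec:u} contains the results that hold on every polydisk. In
Section~\ref{sec:jets} we show how to prescribe Taylor coefficients by means of
a minimal Pick problem. This is applied in Section~\ref{sec:trans} to obtain
transcendental uniqueness sets, and in Section~\ref{sec:nontoral} to obtain
non-toral ones.

\section{Uniqueness sets in $\D^n$}
\label{sec:u}

The zero set of a function $h$ is denoted by $Z_h$, and $f\lesssim g$ means that
$f\le Cg$ for some constant $C$. Inequalities on $\T^n$ involving $H^\infty$
functions refer to radial limits and hold almost everywhere. The theorem that we
wish to extend is \cite[Thm.~4.2]{ams06}.

\begin{theorem}[Agler, McCarthy, Stankus]
\label{thm:ams}
For every minimal extremal Pick problem on $\D^2$ there is a toral polynomial
$p$ with $\U=Z_p\cap\D^2$.
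\end{theorem}

We borrow two tools from that paper. The first is \cite[Thm.~2.4]{ams06}: if an
irreducible polynomial $p$ is not toral, then $Z_p\cap\T^n$ lies in an algebraic
set of dimension at most $n-2$, and hence in the zero set of a polynomial not
divisible by $p$. The second is {\L}ojasiewicz's inequality, which we use in the
form given in \cite[Cor.~2.6.7]{bcr98}.

\begin{theorem}[{\L}ojasiewicz]
\label{thm:loj}
Let $f$ and $g$ be continuous semialgebraic functions on a compact semialgebraic
set, with $Z_f\subseteq Z_g$. Then $|g|^M\lesssim|f|$ for some positive integer
$M$.
\end{theorem}

Given a solvable Pick problem, let $J$ be the set of $h\in H^\infty(\D^n)$ such
that
\begin{equation}
\label{eq:J}
|h|^M\lesssim 1-|\psi|^2\quad\text{on }\T^n
\end{equation}
for some solution $\psi$ and some positive integer $M$. The idea of perturbing
$\psi$ by such functions goes back to K.~de~Leeuw and W.~Rudin \cite{dlr58}, and
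is used in \cite{ams06}. Notice that membership in $J$ depends only on the
modulus of $h$ on the torus.

\begin{prop}
\label{prop:J}
For a minimal extremal Pick problem on $\D^n$, the set $J$ is an ideal, and its
common zero set is $\U$.
\end{prop}

\bp
The mean $\psi$ of two solutions $\psi_1,\psi_2$ is a solution, and
\[
1-|\psi|^2=\tfrac12(1-|\psi_1|^2)+\tfrac12(1-|\psi_2|^2)
+\tfrac14|\psi_1-\psi_2|^2 .
\]
So $J$ is an ideal containing every difference of solutions, and its common
zeros lie in $\U$.

Conversely, suppose that $h$ satisfies (\ref{eq:J}) and $h(a)\ne0$. Multiplying
$h^M$ by a polynomial, we get a function $g$ that equals $1$ at $a$, vanishes at
every node other than $a$, and satisfies $|g|\lesssim1-|\psi|^2$ on $\T^n$. Then
$\psi+\vare g$ is a Schur function for all small $\vare\in\C$. If $a$ is not a
node, these functions are solutions, and so $a\notin\U$.

It remains to see that $a$ cannot be a node, say $\lambda_1$. If it were,
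minimality would give a function $\phi$ of norm less than one that interpolates
at the other nodes. For small $t>0$ and $\vare=t(w_1-\phi(\lambda_1))/(1-t)$,
the function $t\phi+(1-t)(\psi+\vare g)$ would be a solution of norm less than
one.
\ep

The next lemma rests on the determinant trick that proves Nakayama's lemma.

\begin{lemma}
\label{lem:nak}
Let $B$ be $H^\infty(\D^n)$ or $A(\D^n)$, let $I$ be an ideal of $B$, and let
$a\in\D^n$ be an isolated common zero of $I$. Then there are $k\ge1$ and
$e\in B$ such that $e(a)=1$ and $(z_j-a_j)^ke\in I$ for $1\le j\le n$.
\end{lemma}

\bp
The common zero set of a family of holomorphic functions is locally that of a
finite subfamily \cite[\S5.7]{chi89}. So $a$ is an isolated common zero of some
$h_1,\dots,h_m\in I$. By the local Nullstellensatz there is a $k$ such that each
$v_\alpha=(z-a)^\alpha$ with $|\alpha|=k$ can be written near $a$ as
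$\sum_i g_{\alpha i}h_i$, with holomorphic germs $g_{\alpha i}$. Replacing these
germs by their Taylor polynomials of degree $k$, we see that $v_\alpha$ is
congruent modulo $I$ to an element of $B$ that vanishes to order $k+1$ at $a$.

If $f\in B$, then $(f-f|_{z_j=a_j})/(z_j-a_j)\in B$. Repeated division of this
kind gives $c_{\alpha\beta}\in B$ with $c_{\alpha\beta}(a)=0$ and
\[
v_\alpha-\sum_{|\beta|=k}c_{\alpha\beta}v_\beta\in I .
\]
Let $e=\det(\delta_{\alpha\beta}-c_{\alpha\beta})$. Then $e(a)=1$, and
$ev_\alpha\in I$ for every $\alpha$ by Cramer's rule.
\ep

\begin{theorem}
\label{thm:all}
Let $\U$ be the uniqueness set of a minimal extremal Pick problem on $\D^n$.

\noindent (i) $\U$ has no isolated points.

\noindent (ii) If $\U\ne\D^n$, and $p$ is an irreducible polynomial with
$\emptyset\ne Z_p\cap\D^n\subseteq\U$, then $p$ is toral.
\end{theorem}

\bp
(i) Suppose that $a$ is isolated in $\U$. By Proposition~\ref{prop:J} and
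Lemma~\ref{lem:nak} there is an $e\in H^\infty(\D^n)$ with $e(a)=1$ and
$(z_1-a_1)^ke\in J$. As $|z_1-a_1|$ is bounded below on $\T^n$, the function $e$
itself is in $J$. This contradicts Proposition~\ref{prop:J}.

(ii) Choose a nonzero $h\in J$, and write $h=p^kg$ with $g$ holomorphic on
$\D^n$ and $k$ as large as possible. Since $p$ is irreducible, it divides every
holomorphic function on $\D^n$ that vanishes on $Z_p\cap\D^n$. So $g$ is nonzero
on a nonempty relatively open subset of $Z_p$.

Suppose that $p$ is not toral. The two tools above give a polynomial $r$, not
divisible by $p$, with $|r|\le|p|^k$ on $\T^n$. The holomorphic function
$e=rg=rh/p^k$ does not vanish identically on $Z_p\cap\D^n$. For almost every
$\zeta\in\T^n$, the slice $t\mapsto e(t\zeta)$ is a holomorphic quotient of a
bounded function by a nonzero polynomial, so it belongs to the Smirnov class,
and its boundary values are bounded by $\|h\|$. Hence these slices are bounded
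by $\|h\|$, and so is $e$. Since $|e|\le|h|$ on $\T^n$, we have $e\in J$, again
contradicting Proposition~\ref{prop:J}.
\ep

We shall need two ways of raising the dimension.

\begin{prop}
\label{prop:graph}
Let $\U$ be the uniqueness set of a minimal extremal problem on $\D^n$ that has
a nonconstant solution $\phi$. Then $\U\times\D$ and
$\{(z,\phi(z)):z\in\U\}$ are uniqueness sets of minimal extremal problems on
$\D^{n+1}$.
\end{prop}

\bp
Keep the values, and use the nodes $(\lambda_i,0)$ in the first case and
$(\lambda_i,w_i)$ in the second. A function of $z$ that interpolates some of the
old data also interpolates the corresponding new data. If $G$ solves the new
problem, then $G(z,0)$, respectively $G(z,\phi(z))$, solves the old one. So both
new problems are minimal extremal, and their uniqueness sets lie in
$\U\times\D$.

In the first case write a solution as $\sum_kG_k(z)z_{n+1}^k$. Then
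$\sum|G_k|^2\le1$, so for $k\ge1$ the function $G_k$ is in $J$ and vanishes on
$\U$. In the second case every solution satisfies $G(z,\phi(z))=\phi(z)$ for
$z\in\U$, while the solutions $\phi(z)$ and $z_{n+1}$ agree only on the graph of
$\phi$.
\ep

\section{Taylor coefficients and Pick problems}
\label{sec:jets}

To approximate Schur functions by rational inner ones, Rudin
\cite[Thm.~5.5.1]{rud69} used the quotient $(P+\Theta)/(1+\overline P\Theta)$,
where $P$ is a polynomial and $\Theta$ is a monomial of high degree. We need a
version in which $\overline P$ is replaced by an approximation. A function on
$\T^n$ that extends to an element of $A(\D^n)$ will be identified with its
extension.

\begin{lemma}
\label{lem:glue}
Let $P,R,\chi,u\in A(\D^n)$, with $|u|=1$ on $\T^n$ and
$u\overline R\in A(\D^n)$. Suppose that
\[
|\chi|\le C(1-|P|^2),\qquad |P-R|\le C(1-|\chi|)\qquad\text{on }\T^n ,
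\]
where $C\ge1$. If $M\ge8C^2$ is an integer, then
\[
\phi=\frac{P+u\chi^M}{1+u\overline R\chi^M}
\]
belongs to $P+\chi A(\D^n)$, and $1-|\phi|^2\ge\frac18(1-|P|^2)(1-|\chi|)$ on
$\T^n$.
\end{lemma}

\bp
We work on $\T^n$, where the hypotheses imply $|P|\le1$, $|\chi|\le1$ and
$|P\chi|<1$. Put $\Theta=u\chi^M$ and $\beta=(1-|P|^2)(1-|\Theta|)$. Since
$M(1-r)r^{M-1}\le1-r^M$ for $0\le r\le1$,
\[
|P-R|\,|\Theta|\le C^2(1-|\chi|)|\chi|^{M-1}(1-|P|^2)\le\beta/8 .
\]
As $\beta\le1-|P\Theta|$, it follows that $|R\Theta|<1$. By the maximum
principle the denominator of $\phi$ is invertible in $A(\D^n)$, which gives the
first assertion. Moreover
\[
|1+\overline R\Theta|^2-|P+\Theta|^2
\ \ge\ (1-|P|^2)(1-|\Theta|^2)-4|P-R|\,|\Theta|\ \ge\ \beta/2 .
\]
Dividing by $|1+\overline R\Theta|^2\le4$ gives the second.
\ep

Scheinker \cite{sch11} makes all solutions agree on a curve by placing more
nodes on it than the degree of a given inner function. We do this on a curve so
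singular that it detects Taylor coefficients. Theorem~\ref{thm:all} then allows
us to pass to a minimal problem.

\begin{theorem}
\label{thm:jets}
Let $n,k\ge2$, and let $P,h\in A(\D^n)$ satisfy $|h|\lesssim1-|P|^2$ on $\T^n$.
Suppose that for some $\zeta\in\T^n$ the function $h$ has no zero on the circle
$\{t\zeta:t\in\T\}$. Then there are an algebraic curve $V\subset\C^n$ and a
minimal extremal Pick problem on $\D^n$ such that:

\noindent (i) every solution has the same Taylor coefficients at $0$ as $P$ in
total degrees less than $k$;

\noindent (ii) $V\cap\D^n\subseteq\U\subseteq V\cup Z_h$;

\noindent (iii) some solution $\phi\in A(\D^n)$ has $|\phi|<1$ at every point of
$\T^n\setminus V$ at which $|P|<1$.
\end{theorem}

\bp
{\em The curve.} Let $m_j=k^n+k^{j-1}$ and $d=2k^n$, and define
$\gamma=(\gamma_1,\dots,\gamma_n)$ by
\[
\gamma_j(t)=\zeta_j\,t^{m_j}\,\frac{t^{d-m_j}+\delta}{1+\delta t^{d-m_j}} .
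\]
As $\delta\to0$, $\gamma(t)\to t^d\zeta$ uniformly on $\T$. Fix
$\delta\in(0,1)$ so that $h\circ\gamma$ has no zero on $\T$. The function
$\gamma^\alpha$ vanishes at $0$ to order exactly $\sum\alpha_jm_j$. For
$|\alpha|<k$ these orders are distinct and less than $k^{n+1}$, as one sees by
writing them in base $k$. For $|\alpha|\ge k$ they exceed $k^{n+1}$. So for $F$
holomorphic on $\D^n$,
\begin{equation}
\label{eq:detect}
F\circ\gamma=0\quad\Longrightarrow\quad
F\text{ vanishes to order at least $k$ at }0 .
\end{equation}
Let $V$ be the part in $\C^n$ of the image of the Riemann sphere under $\gamma$.
It is an algebraic curve, and
$V\cap\overline{\D^n}=\gamma(\overline\D)$ because the $\gamma_j$ are finite
Blaschke products. Choose polynomials $q_1,\dots,q_r$ with common zero set $V$,
scaled so that $\Delta=\sum|q_i|^2\le1$ on $\T^n$.

{\em The function $\phi$.} Let $h_0=z_1^kh$, and let $I$ be the ideal of
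$A(\D^n)$ generated by $h_0,q_1^2,\dots,q_r^2$. Its common zeros in
$\overline{\D^n}$ form a finite subset $S$ of $\D^n$. Put
$p_j=\prod_{a\in S}(z_j-a_j)^l$. If $l$ is large, Lemma~\ref{lem:nak} shows that
the ideal $\{e:ep_j\in I\}$, which contains $I$, has no common zero in
$\overline{\D^n}$. As this is the maximal ideal space of $A(\D^n)$, we get
$p_j\in I$. Division by $p_1,\dots,p_n$ shows that $I$ has finite codimension.
Being also the range of a bounded operator, $I$ is closed, and it has a finite
dimensional complement consisting of polynomials. Therefore the polynomials in
$P+I$ are dense in $P+I$. By the open mapping theorem we can write
\[
P-R=h_0e_0+\sum_{i=1}^r q_i^2e_i ,
\]
with $R$ a polynomial, $e_i\in A(\D^n)$, and $\|e_0\|$ as small as we please.
For $\|e_0\|$ small enough, $P_1=P-h_0e_0$ satisfies
\[
1-|P_1|^2\ge\tfrac12(1-|P|^2),\qquad|P_1-R|\lesssim\Delta\qquad\text{on }\T^n .
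\]

The finite Blaschke product in $z_1$ with the same zeros as $p_1$ lies in $I$.
Writing it in terms of the generators, we find $e\in A(\D^n)$ and a positive
integer $m$ with $\bigl|\,|h_0e|-1\bigr|\le m\Delta$ on $\T^n$. Let $u$ be a
monomial such that $u\Delta$ and $u\overline R$ agree on $\T^n$ with
polynomials, and put
\[
\chi=h_0e\,(u-u\Delta)^{m+1} .
\]
On $\T^n$ we have $|\chi|\lesssim|h|$ and $|\chi|\le1-\Delta$, and $|\chi|=1$
where $\Delta=0$. Lemma~\ref{lem:glue}, applied to $P_1,R,\chi,u$, gives
$\phi\in P+z_1^kA(\D^n)$ with
\begin{equation}
\label{eq:phi}
1-|\phi|^2\ge\tfrac1{16}(1-|P|^2)\Delta\quad\text{on }\T^n .
\end{equation}
On $\gamma(\T)$ we have $P_1=R$ and $|\chi|=1$, so $|\phi|=1$ there. Thus
$\phi\circ\gamma$ is a finite Blaschke product.

{\em The problem.} Choose $1+\deg(\phi\circ\gamma)$ distinct nodes in
$\gamma(\D)\setminus Z_h$, and prescribe at them the values of $\phi$. By Pick's
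theorem on the disk, every solution agrees with $\phi$ on $\gamma(\D)$, so this
problem is extremal. Pass to a minimal extremal subproblem, and let $\U$ be its
uniqueness set. The function $\phi$ is still a solution, and (\ref{eq:phi})
gives (iii). It also gives $hq_i\in J$ for all $i$, so
$\U\subseteq V\cup Z_h$.

Let $\lambda$ be one of the remaining nodes. By Theorem~\ref{thm:all} it is not
isolated in $\U$. As $h(\lambda)\ne0$, the points of $\U$ near $\lambda$ lie on
$\gamma(\D)$. The map $\gamma:\D\to\D^n$ is proper, so $\gamma^{-1}(\U)$ has an
accumulation point in $\D$. Hence $\psi\circ\gamma=\phi\circ\gamma$ for every
solution $\psi$. This completes the proof of (ii), and (i) follows from
(\ref{eq:detect}).
\ep

\section{Transcendental uniqueness sets}
\label{sec:trans}

For $w\in\C$ define
\begin{align*}
P_w(x,y)&=\frac{x+y}{2}\Bigl(xy-\frac w4(x-y)^2\Bigr),\\
H_w(x,y)&=16\,w\,x^2y^2+\bigl(4xy-w(x+y)^2\bigr)^2 .
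\end{align*}
Let $K$ be the compact convex set of those $w$ for which $|P_w|\le1$ on $\T^2$.
By the {\em cardioid} we mean the curve
$w=-(1-e^{i\theta})^2=(2-2\cos\theta)e^{i\theta}$.

\begin{lemma}
\label{lem:K}
The points $0$ and $-1$ are interior to $K$. The boundary of $K$ consists of the
arc $\pi/3\le\theta\le5\pi/3$ of the cardioid and the segment joining
$e^{\pm i\pi/3}$, and these are tangent at $e^{i\pi/3}$. If $w\in K$,
$(x,y)\in\T^2$ and $|P_w(x,y)|=1$, then $(x-y)H_w(x,y)=0$.
\end{lemma}

\bp
On $\T^2$ the function $c=(x+y)^2/(4xy)$ has range $[0,1]$, and
$|P_w|^2=c\,|1+(1-c)w|^2$. Writing $w=\rho e^{i\theta}$, we get
$1-|P_w|^2=(1-c)Q$, where
\begin{equation}
\label{eq:Q}
Q=1-2c\re w-c(1-c)\rho^2=(1-c\rho)^2+c\rho\,(2-2\cos\theta-\rho).
\end{equation}
So $w\in K$ if and only if $Q\ge0$ for $0\le c\le1$. If the inequality is always
strict, as it is for $w=0$ and $w=-1$, then $w$ is interior to $K$.

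Suppose that $w\in K$ and that $Q$ vanishes at some $c\in[0,1]$; necessarily
$c\ne0$. If $c=1$, then $\re w=\frac12$ and $Q$ factors as $(1-c)(1-c\rho^2)$,
so $\rho\le1$ and $w$ is on the segment. If $0<c<1$, then $c$ is a double root
of the quadratic $Q$. Hence $c=1/\rho$ and $\rho=2-2\cos\theta>1$, so $w$ is on
the arc. In this case $cw=e^{i\theta}$, and
\[
H_w(x,y)=16x^2y^2\bigl(w+(1-cw)^2\bigr)=0 .
\]
Since $c=1$ only when $x=y$, the last assertion follows. We have also shown that
the Jordan curve $\partial K$ is contained in, and so equals, the Jordan curve
formed by the arc and the segment. Finally, by (\ref{eq:Q}) the whole cardioid
lies in $K$, and $K$ lies in the half-plane $\re w\le\frac12$. This gives the
tangency.
\ep

Let $g$ be a conformal map of $\D$ onto the interior of $K$ with $g(0)=0$. It
extends to a homeomorphism of $\overline\D$ onto $K$. The behavior of conformal
maps where two analytic arcs meet is classical; see R.~S.~Lehman \cite{leh57}.
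We need only the following fact.

\begin{lemma}
\label{lem:g}
The function $g$ is not algebraic.
\end{lemma}

\bp
Let $w_0=e^{i\pi/3}$. Use a M\"obius coordinate $\xi$ in which $\D$ is the upper
half-plane and $g^{-1}(w_0)$ is the origin. If $g$ were algebraic, then near the
origin we would have $g=G(\xi^{1/m})$ for some $m\ge1$ and some nonconstant
holomorphic germ $G$. One of the rays with arguments $0$ and $\pi/m$ is mapped
by $G$ into the segment, and the other into the cardioid. Let $r_1,r_2$ be the
reflections in the lines containing these rays, and let $R_1,R_2$ be the Schwarz
reflections, near $w_0$, in the corresponding curves. Then
$R_i\circ G=G\circ r_i$.

Since $(r_2r_1)^m$ is the identity, so is $(R_2R_1)^m$. The two curves are
tangent, so the holomorphic germ $R_2R_1$ has derivative $1$ at its fixed point
$w_0$. If its expansion had a first nonlinear term $b(w-w_0)^l$, that of its
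$m$th iterate would be $mb(w-w_0)^l$. Hence $R_1=R_2$, and the cardioid contains
a line segment, which is absurd.
\ep

\begin{theorem}
\label{thm:trans}
For every $n\ge3$ there is a minimal extremal Pick problem on $\D^n$ such that
$\U\ne\D^n$ and no nonzero polynomial vanishes on $\U$. For $n=3$ one can take
\begin{equation}
\label{eq:U3}
\U=(V\cap\D^3)\ \cup\ \{(z,x,y)\in\D^3:(x-y)H_{g(z)}(x,y)=0\},
\end{equation}
where $V$ is an algebraic curve.
\end{theorem}

\bp
By Proposition~\ref{prop:graph} it suffices to treat $n=3$. Put
\[
P=P_{g(z)}(x,y),\qquad h=\bigl((x-y)H_{g(z)}(x,y)\bigr)^M .
\]
By Lemma~\ref{lem:K} and Theorem~\ref{thm:loj}, applied on $K\times\T^2$, we can
choose $M$ so that $|h|\lesssim1-|P|^2$ on $\T^3$. Since
$H_w(t,-t)=16t^4(w+1)$ and $-1\notin\partial K$, the function $h$ has no zero on
the circle $\{(t,t,-t):t\in\T\}$. Take the problem given by
Theorem~\ref{thm:jets} with $k=5$. Its uniqueness set contains $V\cap\D^3$ and
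is contained in the right-hand side of (\ref{eq:U3}).

Let $f$ be a solution, and write $f=\sum_jf_j(z;x,y)$ with $f_j$ homogeneous of
degree $j$ in $(x,y)$. Then
\begin{equation}
\label{eq:pars}
\sum_j|f_j(z;x,y)|^2\le1\qquad\text{for all }(x,y)\in\T^2 .
\end{equation}
This holds for $z\in\D$, and hence for almost every $z\in\T$. The symmetric part
of $f_3$ has the form
\[
\frac{f_3(z;x,y)+f_3(z;y,x)}2
=\frac{x+y}2\Bigl(\alpha(z)xy-\frac{\beta(z)}4(x-y)^2\Bigr),
\]
and Theorem~\ref{thm:jets}(i) gives $\alpha(0)=1$, $\beta(0)=0$ and
$\beta'(0)=g'(0)$. Taking $x=y=1$ in (\ref{eq:pars}), we find that
$\alpha\equiv1$ and $f(z,t,t)=t^3$. So $\U$ contains the plane $x=y$. Now
$\beta$ is a nonconstant holomorphic map of $\D$ into $K$, and Schwarz's lemma
applied to $g^{-1}\circ\beta$ gives $\beta=g$. Thus the symmetric part of $f_3$
is $P$.

Near the point $z_0=g^{-1}(-4)$ of $\T$, the function $g$ continues analytically
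across the circle. In a neighborhood of $z_0$ let $c=(1-\sqrt{-g})/g$, with
$c(z_0)=\frac14$, and let $\tau(z)$ be a holomorphic solution of
$(1+\tau)^2=4c\tau$. For $z\in\T$ near $z_0$ we have $c=1/|g|\in(0,1)$, so
$|\tau(z)|=1$, and $|P(z,\tau(z),1)|=1$ by (\ref{eq:Q}). If the mean of two
points of $\overline\D$ is unimodular, they are equal. So (\ref{eq:pars}) gives
\begin{equation}
\label{eq:sheet}
f_3(z;\tau(z),1)=P(z,\tau(z),1),\qquad f_j(z;\tau(z),1)=0\quad(j\ne3)
\end{equation}
almost everywhere on an arc around $z_0$. All these functions are bounded and
holomorphic in the part of $\D$ near $z_0$, so (\ref{eq:sheet}) holds there too.

The points $(z,[\tau(z):1])$, with $z\in\D$ near $z_0$, lie on the analytic
curve
\[
X=\{(z,[x:y])\in\D\times\mathbb P^1:H_{g(z)}(x,y)=0\},
\]
which has finite fibers over $\D$. We claim that $X$ is irreducible. Over
$z\ne0$ we have $xy\neq0$, and the functions $\tau=x/y$ and
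$\omega=g(z)(1+\tau)^2/(4\tau)$ satisfy $g(z)=-(1-\omega)^2$. They identify this
part of $X$ with
\[
\{(\omega,\tau):\ \omega\in\Omega\setminus\{1\},\ \
(1-\omega)^2(1+\tau)^2+4\omega\tau=0\},
\]
where $\Omega=\{\omega:-(1-\omega)^2\in g(\D)\}$. The open set $\Omega$ is
star-shaped about $1$ and contains $0$. We therefore have a two-sheeted cover of
a connected set with a simple branch point over $\omega=0$, and the claim
follows. By (\ref{eq:sheet}), the forms $f_3-P$ and $f_j$, $j\ne3$, vanish on
all of $X$. So $f=P$ wherever $H_{g(z)}(x,y)=0$, and (\ref{eq:U3}) is proved.

Finally, suppose that a nonzero polynomial $r$ vanishes on $\U$. Then
$r(z,\tau(z)y,y)=0$ for $z\in\D$ near $z_0$ and small $y$. Comparing powers of
$y$, we see that $\tau$ is an algebraic function. So is $c=(1+\tau)^2/(4\tau)$,
and so is $g$, since $g+(1-cg)^2=0$. This contradicts Lemma~\ref{lem:g}.
\ep

\section{Non-toral uniqueness sets}
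\label{sec:nontoral}

\begin{theorem}
\label{thm:nontoral}
For every $n\ge37$ there are a minimal extremal Pick problem on $\D^n$ and a
polynomial that vanishes on $\overline\U\cap\T^n$ but does not vanish
identically on $\U$.
\end{theorem}

By \cite{dlr58}, a Schur function $a$ on $\D$ with
$\int_\T\log(1-|a|)=-\infty$ is an extreme point of the unit ball, even if
$|a|=1$ at only one point of $\T$. We shall force such a function to occur as a
coefficient of every solution. It will come from a finite system of linear
inequalities.

Parametrize $\T\setminus\{1\}$ by $\zeta=(\xi+i)/(\xi-i)$, $\xi\in\R$. Then
$\re\zeta<0$ exactly when $|\xi|<1$, and $\im\zeta<0$ exactly when $\xi<0$. Let
$\sigma$ be the automorphism of $\D$ that acts on the circle by
$\xi\mapsto\xi-1$.

\begin{lemma}
\label{lem:lp}
There exist a real $15\times5$ matrix $L$ of rank $5$ whose rows sum to zero, a
vector $b=(b_0,\dots,b_{14})$ with entries in
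$\C[z_1,z_2]+\sigma(z_1)\C[z_1,z_2]$, and $X^*\in A(\D^2)^5$, such that the
entries $\Gamma_0(X),\dots,\Gamma_{14}(X)$ of $b+LX$ have the following
properties.

\noindent (i) $X^*$ is the unique $X\in H^\infty(\D^2)^5$ with $X(0)=X^*(0)$ and
$\re\Gamma_j(X)\ge0$ on $\D^2$ for $1\le j\le14$.

\noindent (ii) On $\T^2$ we have $\re\Gamma_0(X^*)=-\nu(z_1)$, where $\nu$ is
Lipschitz on $\T$, positive on $\T\setminus\{1\}$, and
$\int_\T\log\nu=-\infty$.
\end{lemma}

\bp
Choose a real affine function $\ell$ on $\C$ that is positive on the closed arc
$-2\le\xi\le+\infty$ and negative somewhere on $\T$. Define $\psi$ on $\T$ by
$\psi=\kappa e^{-\xi}\min(1,(\xi+2)^+)$ and $\psi(1)=0$. Here $\kappa>0$ is so
small that $\psi^2\le\ell^+$ and $|\psi(\zeta)-\psi(\eta)|\le|\zeta-\eta|$. Note
that $\psi\circ\sigma\le e\psi$. Let $\delta=\kappa^2e^{-2}$.

Write $v_i=\re X_i$. We choose $\Gamma_1,\dots,\Gamma_{13}$ so that the
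conditions $\re\Gamma_j(X)\ge0$ are the thirteen inequalities
\begin{gather*}
v_1\ge0,\quad v_1\ge\ell(z_1),\qquad v_2\ge0,\quad v_2\ge\ell(\overline z_2),
\qquad v_3\ge0,\quad v_3\ge-\im z_1,\\
0\le v_4\le v_1,\qquad 0\le v_5\le v_2,\qquad v_4\ge-\delta\re z_1,\\
v_5\ge\tfrac1{16}v_4-2\re(1-z_1z_2),\qquad
v_4\ge\tfrac1{16}v_5-2\re(1-\sigma(z_1)z_2).
\end{gather*}
Put $\Gamma_0(X)=-X_3-X_4$. The last row of $L$ is chosen to make the rows sum
to zero, and $b_{14}$ is a constant to be fixed below. The five inequalities
$v_i\ge0$ show that $L$ has rank $5$.

Call a pair $(\alpha,\beta)$ of bounded nonnegative functions on $\T$
{\em admissible} if, at all points of $\T$,
\begin{align*}
\alpha(\zeta)&\ge\max\Bigl\{0,\ -\delta\re\zeta,\
\sup_{\eta\in\T}\bigl[\tfrac1{16}\beta(\eta)-|\sigma(\zeta)-\eta|^2\bigr]\Bigr\},\\
\beta(\eta)&\ge\max\Bigl\{0,\
\sup_{\zeta\in\T}\bigl[\tfrac1{16}\alpha(\zeta)-|\zeta-\eta|^2\bigr]\Bigr\}.
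\end{align*}
This says that $v_4=\alpha(z_1)$ and $v_5=\beta(\overline z_2)$ satisfy the last
three inequalities on $\T^2$. The pair $(\psi^2,\psi^2)$ is admissible, because
$\psi^2\ge\delta$ for $|\xi|\le1$,
\[
\psi(\zeta)^2\le2\psi(\eta)^2+2|\zeta-\eta|^2,\qquad
\psi(\eta)^2\le2e^2\psi(\zeta)^2+2|\sigma(\zeta)-\eta|^2 ,
\]
and $2e^2<16$. The right-hand sides in the definition of admissibility are
monotone in $(\alpha,\beta)$. So the pointwise infimum $(\alpha^*,\beta^*)$ of
all admissible pairs is admissible, and so is the pair formed by its right-hand
sides. Hence $(\alpha^*,\beta^*)$ satisfies both conditions with equality. In
particular $\alpha^*$ and $\beta^*$ are Lipschitz.

Lipschitz functions have continuous harmonic conjugates, so there is an
$X^*\in A(\D^2)^5$ whose real part on $\T^2$ is
\[
\bigl(\ell(z_1)^+,\ \ell(\overline z_2)^+,\ (-\im z_1)^+,\ \alpha^*(z_1),\
\beta^*(\overline z_2)\bigr).
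\]
As $\alpha^*,\beta^*\le\psi^2\le\ell^+$, it satisfies the thirteen inequalities
on $\T^2$, and hence on $\D^2$. Choose $b_{14}$ so large that
$\re\Gamma_{14}(X^*)\ge0$.

Let $X$ be as in (i). For $i=1,2,3$ we have $\re(X_i-X_i^*)\ge0$ on $\T^2$, and
$X_i(0)=X_i^*(0)$, so $X_i=X_i^*$. Since $v_4\ge0$, the coefficient of $z_2^m$
in $X_4$ is bounded, for $m\ge1$, by $2v_4(z_1,0)\le2\re X_1^*(z_1)$. This bound
tends to zero on an arc, so $X_4$ depends only on $z_1$. In the same way $X_5$
depends only on $z_2$. The functions $\limsup_{r\to1}v_4(r\zeta)$ and
$\limsup_{r\to1}v_5(r\overline\eta)$ form an admissible pair, and so dominate
$(\alpha^*,\beta^*)$. Comparing values at $0$ again, we get $X=X^*$.

In (ii) we have $\nu(\zeta)=\alpha^*(\zeta)+(-\im\zeta)^+$. The second term is
positive for $\xi<0$. The first is positive for $|\xi|<1$, and hence for all
$\xi>-1$, because $\alpha^*\ge\frac1{256}\,\alpha^*\circ\sigma$. Finally,
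$\nu\le\kappa^2e^{-2\xi}$ for $\xi>0$, and arc length is $2\,d\xi/(1+\xi^2)$, so
$\int_\T\log\nu=-\infty$.
\ep

To impose linear equations on the solutions we use the rigidity of rational
inner functions.

\begin{lemma}
\label{lem:rigid}
Let $p$ be a polynomial of multidegree at most $d$ with no zero in
$\overline{\D^m}$, and let $\tilde p(z)=z^d\,\overline{p(1/\overline z)}$. Let
$g^\theta$, $\theta\in\R$, be Schur functions on $\D^m$ whose Taylor
coefficients are differentiable in $\theta$, and let $\dot g$ be the formal
power series of their derivatives at $\theta=0$. Suppose that $g^0$ and
$\tilde p/p$ have the same coefficients of all indices $\alpha\le d$. Then
$g^0=\tilde p/p$, and $p^2\dot g$ is a polynomial of multidegree at most $2d$.
In particular, $\dot g$ is determined by its coefficients of indices
$\alpha\le2d$.
\end{lemma}

\bp
The coefficients of $pg^0$ of indices $\alpha\le d$ are those of $\tilde p$, and
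$\|pg^0\|_{H^2}\le\|p\|_{H^2}=\|\tilde p\|_{H^2}$. So $pg^0=\tilde p$. If $T$ is
a nonnegative trigonometric polynomial, then
\[
\re\int_{\T^m}g^\theta\,\overline z^{\,d}p^2\,T\ \le\ \int_{\T^m}|p|^2\,T ,
\]
with equality at $\theta=0$. The left-hand side involves only finitely many
coefficients of $g^\theta$, so it is differentiable, and its derivative at $0$
vanishes. By linearity this derivative vanishes for every real trigonometric
polynomial $T$. So the coefficients $c_\alpha$ of the formal series
$z^{-d}p^2\dot g$ satisfy $c_{\alpha}=-\overline{c_{-\alpha}}$. They vanish
unless $\alpha\ge-d$, and therefore also unless $\alpha\le d$.
\ep

\noindent{\sc Proof of Thm.~\ref{thm:nontoral}:}
We first construct a problem in the $36$ variables
\[
z_1,z_2,\qquad x_0,\dots,x_{14},\qquad y_0,\dots,y_{14},\qquad
\omega_1,\omega_2,\qquad t_1,t_2 .
\]
Put $s_j=-(x_j-y_j)^2/(4x_jy_j)$. On the torus, $s=(s_0,\dots,s_{14})$ ranges
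over $[0,1]^{15}$. The symmetric forms of degree $2d$ in $(x_j,y_j)$ are exactly
the products of $(x_jy_j)^d$ with polynomials of degree at most $d$ in $s_j$.

\medskip
{\em Step 1: a function that encodes the inequalities.}
The kernel of the transpose $L^T$ contains $(1,\dots,1)$, so it has a basis in
$(0,1]^{15}$. Choose $46$ nonzero points on the segment from $0$ to each basis
vector, and let $\Sigma$ be the set of all these points. Let $E(s_1)$ be a
polynomial that vanishes on $\Sigma$, with $E(0)=1$. After multiplying by a
power of $1-s_1$, we may assume that $|E|\le1$ on $[0,1]$. For small $\vare>0$,
let $a$ be an outer function with $|a|=1-\vare\nu$ on $\T$. It is invertible in
$A(\D)$, since $\nu$ is Lipschitz. Define
\[
\Xi=\sum_{j=0}^{14}\bigl(\Gamma_j(X^*)s_j+s_j^2\bigr),\qquad
\Phi=(1-s_0)(1-\vare\Xi),\qquad\Psi=a(z_1)\,s_0E(s_1).
\]
On $\T^2\times[0,1]^{15}$ we have $\re\Xi\ge|s|^2-\nu s_0$ and
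$|\Xi|^2\lesssim|s|^2$. Fix $\vare$ so small that
\[
|1-\vare\Xi|\le1-\vare\re\Xi+\tfrac12\vare^2|\Xi|^2\le1+\vare\nu s_0 .
\]
Then
\begin{equation}
\label{eq:l1}
|\Phi|+|\Psi|\le(1-s_0)(1+\vare\nu s_0)+(1-\vare\nu)s_0=1-\vare\nu(z_1)s_0^2 .
\end{equation}
Let $\mu_1=\prod_j(x_jy_j)^3$ and $\mu_2=x_0y_0(x_1y_1)^{\deg E}$, and put
\[
F=\omega_1\mu_1\Phi+\omega_2\mu_2\Psi .
\]
This is a polynomial in $(x,y,\omega)$ with coefficients in $A(\D^2)$, and it is
a Schur function by (\ref{eq:l1}).

\medskip
{\em Step 2: the Pick problem.}
Let $F_0$ be obtained from $F$ by replacing $X^*$ and $a$ by $0$. Then $F=F_0$
wherever $s\in\Sigma$, because $L^Ts=0$ and $E(s_1)=0$ there. On the torus, the
condition $s\in\Sigma$ defines the union of finitely many disjoint subtori.
These are cut out by subspaces
\[
W_\tau=\{x_j=\tau_jy_j\ \text{ for }0\le j\le14\},
\]
where $\tau$ runs over a finite subset of $\T^{15}$. Let $\Delta$ be a positive
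multiple of $\prod_\tau\sum_j|x_j-\tau_jy_j|^2$ with $\Delta\le1$ on the torus.
There $\Delta$ is comparable to the square of the distance to the union of the
subtori. Since $F-F_0$ is uniformly Lipschitz in $x$, we get
$|F-F_0|^2\lesssim\Delta$. For a monomial $\mu$ of sufficiently high degree in
each variable, put
\begin{gather*}
P=\tfrac12(t_1+t_2)F,\qquad R=\tfrac12(t_1+t_2)F_0,\\
\chi=\tfrac14(t_1-t_2)^2\mu\,(1-\Delta),\qquad u=\sigma(z_1)\mu .
\end{gather*}
Then $\chi$ and $u\overline R$ are in $A(\D^{36})$, and on the torus
\[
|\chi|\le\tfrac14|t_1-t_2|^2\le1-|P|^2,\qquad
|P-R|\lesssim\max\bigl(\tfrac14|t_1+t_2|^2,\Delta\bigr)\le1-|\chi| .
\]
Lemma~\ref{lem:glue} gives $f=(P+u\chi^M)/(1+u\overline R\chi^M)$ in
$A(\D^{36})$, with
\begin{equation}
\label{eq:f}
1-|f|^2\ge\tfrac1{32}(1-|P|^2)\,|t_1+t_2|^2\ge\tfrac1{128}|t_1^2-t_2^2|^2
\quad\text{on }\T^{36}.
\end{equation}
Since $(t_1-t_2)^2$ divides $f-P$, the part of $f$ that is linear in
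$(t_1,t_2)$ is $P$. On $W_\tau\cap\{t_1=-t_2\}$ the functions $P$,
$u\overline R$ and $\mu\Delta$ vanish. So in the coordinates $(z,y,\omega,t_2)$,
the restriction of $f$ to this subspace is a unimodular constant times
$\sigma(z_1)$ times a monomial. It therefore has the form $\tilde p/p$ of
Lemma~\ref{lem:rigid}, for a multi-index $d$ that does not depend on $\tau$.

Choose $k$ larger than $2|d|$ and larger than the total degree of $P$ in
$(x,y,\omega,t)$. Apply Theorem~\ref{thm:jets} with this $k$ to the functions
$f$ and $h=(t_1^2-t_2^2)^2$, and a point of the torus with $t_1=1$, $t_2=i$. We
obtain a minimal extremal problem on $\D^{36}$, with uniqueness set $\U$,
together with a curve $V$ and a solution $\phi\in A(\D^{36})$.

\medskip
{\em Step 3: every solution contains the coefficient $a$.}
Let $g$ be any solution, and let $g_1t_1+g_2t_2$ be its part linear in
$(t_1,t_2)$. Then $G=g_1+g_2$ is a Schur function of $(z,x,y,\omega)$. Fix
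$\tau$, and let $g^\theta$ and $f^\theta$ be the restrictions of $g$ and $f$ to
$W_\tau\cap\{t_1=-e^{i\theta}t_2\}$. They have the same Taylor coefficients in
degrees less than $k$, so Lemma~\ref{lem:rigid} gives $g^0=f^0$ and
$\dot g=\dot f$. The coefficient of $t_2$ is $g_2-e^{i\theta}g_1$ in
$g^\theta$, and $\frac12(1-e^{i\theta})F$ in $f^\theta$. Hence $g_1=g_2=F/2$,
and $G=F$, on each $W_\tau$.

Let $G_1\omega_1+G_2\omega_2$ be the part of $G$ linear in $\omega$, so that
$|G_1|+|G_2|\le1$. Keep those terms of $G_i$ that have the same degree as
$\mu_i$ in each pair $(x_j,y_j)$, and symmetrize in each pair. Call the results
$\mu_1\widehat\Phi(z,s)$ and $\mu_2\widehat\Psi(z,s)$. Here $\widehat\Phi$ and
$\widehat\Psi$ are polynomials in $s$ with coefficients in $H^\infty(\D^2)$. The
first has total degree at most $45$, and the second has degree at most one in
$s_0$. Our operations are averages, with unimodular weights, over the group
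generated by the rotations of each pair and the interchanges
$x_j\leftrightarrow y_j$. Therefore
\begin{equation}
\label{eq:hat}
|\widehat\Phi|+|\widehat\Psi|\le1\quad\text{on }\D^2\times[0,1]^{15}.
\end{equation}
The group preserves the union of the $W_\tau$, so $\widehat\Phi=\Phi$ for
$s\in\Sigma$. By the choice of $k$, we also have $\widehat\Phi=\Phi$ and
$\widehat\Psi=\Psi$ at $z=0$.

It follows that $\widehat\Phi-\Phi$ vanishes on the line spanned by each vector
of our basis of $\ker L^T$. So it vanishes at $s=0$, and its gradient there lies
in the range of $L$. Thus
\[
\widehat\Phi=1-s_0-\vare\sum_{j=0}^{14}\Gamma_j(X)s_j+O(|s|^2)
\]
for some $X\in H^\infty(\D^2)^5$ with $X(0)=X^*(0)$. Applying (\ref{eq:hat}) on
the $s_j$-axis gives $\re\Gamma_j(X)\ge0$ for $j\ge1$. By Lemma~\ref{lem:lp},
$X=X^*$.

On the $s_0$-axis, (\ref{eq:hat}) now gives $\widehat\Psi=\hat a(z)s_0$ with
$|\hat a|\le1+\vare\re\Gamma_0(X^*)$. So $|\hat a|\le1-\vare\nu=|a|$ on $\T^2$.
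Since $a$ is invertible and $\hat a(0)=a(0)$, the maximum principle gives
$\hat a(z)=a(z_1)$.

\medskip
{\em Step 4: conclusion.}
Let $Y$ be the part in $\D^{36}$ of the subspace
\[
x_0=-y_0,\qquad x_j=y_j\ \ (1\le j\le14),\qquad t_1=t_2 ,
\]
on which $s=(1,0,\dots,0)$. Expand $g|_Y$ as a power series in
$(z_2,y,\omega,t_2)$ whose coefficients $c_\alpha$ are functions of $z_1$. Then
$\sum|c_\alpha|^2\le1$. A form of even degree in each pair $(x_j,y_j)$ agrees on
$Y$ with its symmetrization. So by Step~3 the coefficient of
$t_2\omega_2y_0^2y_1^{2\deg E}$ is $-a(z_1)$. Every other coefficient satisfies
$|c_\alpha|^2\le1-|a|^2\le2\vare\nu$ on $\T$, and is zero because
$\int_\T\log\nu=-\infty$. Hence $Y\subseteq\U$.

By Proposition~\ref{prop:graph}, the graph $\U'$ of $\phi$ over $\U$ is the
uniqueness set of a minimal extremal problem on $\D^{37}$. As $\phi$ is
continuous on the closed polydisk, each point of $\overline{\U'}\cap\T^{37}$
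lies over a point of $\T^{36}$ at which $|\phi|=1$. By
Theorem~\ref{thm:jets}(iii), such a point is in $V$ or satisfies $|f|=1$. In the
latter case (\ref{eq:f}) and (\ref{eq:l1}) show that $t_1=-t_2$, or $z_1=1$, or
$x_0=y_0$. Choose a polynomial $q$ that vanishes on the curve $V$ but not
identically on $Y$. Then
\[
(t_1+t_2)(z_1-1)(x_0-y_0)\,q
\]
vanishes on $\overline{\U'}\cap\T^{37}$. It does not vanish identically on $Y$,
and hence not on $\U'$. For $n>37$, use the same polynomial and the set
$\U'\times\D^{n-37}$, which is a uniqueness set by
Proposition~\ref{prop:graph}.
\ep

\end{document}
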